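# A short proof of the Danilenko–Vieprik theorem on odometer factors of rank-one actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko and Vieprik described all equivariant maps from a nonsingular rank-one action of a countable group to an odometer, in terms of the cutting-and-stacking parameters. We give a short, self-contained proof. The main direction follows from one independence identity and the choice of one cluster point. The same argument applies to every compact isometric action. We also show that the accompanying isomorphism criterion needs a finite measure, and we state it in a form valid in all cases.

## 1. Introduction

### Previous results

Foreman, Gao, Hill, Silva and Weiss [FGHSW] characterized the probability preserving rank-one transformations that factor onto, or are isomorphic to, a given odometer. Johnson and McClendon [JM] treated probability preserving $\mathbb Z^d$-actions.

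The most general result is the main theorem of Danilenko and Vieprik [DV1, Theorem E and Theorem 4.4]. It covers all countable groups and all nonsingular $(C,F)$-actions, which are the standard models of rank-one actions. It also allows odometers built from non-normal subgroups.

Their later paper [DV2] recovers the description of odometer factors of rank-one transformations from a general factor theorem. That theorem requires both actions to be of rank one and finite measure preserving. To my knowledge, the proof in [DV1] is the only previous proof of the full result.

The main task is to show that every equivariant map to $\varprojlim G/\Gamma_l$ has a prescribed form. In [DV1] this takes four stages.

1. Finite factors $G/\Gamma$ are characterized by estimates on "dominating colors", through an intermediate condition on pairs of towers (Theorem 2.3).
2. The resulting finite factor map is identified with the given one (Remark 2.4).
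3. These maps are shown to behave coherently under telescoping and change of subgroup (Lemma 4.5).
4. Infinitely many nested telescopings are constructed and then diagonalized (proof of Theorem 4.4).

### What is new

We replace these four stages by the short argument in §3.2. It treats all the quotients $G/\Gamma_l$ at once and chooses a single telescoping. The finite factor criterion [DV1, Theorem C] becomes a special case of the theorem. No result of the papers above is used.

Section 4 adds a counterexample to the unweighted isomorphism criterion in infinite measure, and an extension to compact isometric actions.

Some ingredients are old. The observation that a finite factor map is nearly constant on the levels of a high tower underlies both [FGHSW] and [DV1]. Sections 3.1 and 3.3 are streamlined versions of their arguments for the two easier parts of the theorem.

The variables $\xi_n$ of §3.2 solve the discrete Tsirelson equation $\xi_{n-1}=c_n\xi_n$. Describing solutions of that equation by infinite products is a known theme in probability; see Hirayama and Yano [HY] and the work of Csiszár [Cs] on such products. We do not use that theory.

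## 2. Definitions and statement

### The action

Let $G$ be a countable group with identity $e$. The $(C,F)$-parameters consist of:

- finite sets $F_n$ $(n\ge0)$ and $C_n$ $(n\ge1)$ in $G$, all containing $e$, with $F_0=\{e\}$;
- finite measures $\nu_n$ on $F_n$ and probability measures $\kappa_n$ on $C_n$, all of full support, with $\nu_0(e)=1$.

Multiplication is required to map $F_n\times C_{n+1}$ injectively into $F_{n+1}$, with $\nu_{n+1}(fc)=\nu_n(f)\kappa_{n+1}(c)$.

Put $X_n=F_n\times C_{n+1}\times C_{n+2}\times\cdots$. Embed $X_n$ in $X_{n+1}$ by
$$(f,c_{n+1},c_{n+2},\dots)\mapsto(fc_{n+1},c_{n+2},\dots).$$
The union $X=\bigcup_nX_n$ carries a $\sigma$-finite measure $\mu$ whose restriction to $X_n$ is $\nu_n\otimes\kappa_{n+1}\otimes\kappa_{n+2}\otimes\cdots$.

For $x\in X_n$, let $f_n(x)\in F_n$ be its first coordinate in $X_n$. For $A\subset F_n$, put $[A]_n=\{x\in X_n:f_n(x)\in A\}$. The sets $[f]_n$ are the *levels* of the $n$-th tower.

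The $(C,F)$-action is given by
$$T_gx=(gf_n(x),c_{n+1},c_{n+2},\dots)\qquad\text{whenever }x\in X_n\text{ and }gf_n(x)\in F_n.$$
It is part of the definition that such an $n$ exists for every $g$ and almost every $x$. Then $T$ is a nonsingular action, and almost everywhere
$$f_n(T_gx)=gf_n(x)\quad\text{for all large }n.\tag{1}$$
Since $[f]_n=T_f[e]_n$ and $[e]_n\subset X_0$, the translates of $X_0$ cover $X$.

### The odometer

Let $\Gamma_1\supset\Gamma_2\supset\cdots$ be subgroups of finite index in $G$. The *odometer* is the compact space $Y=\varprojlim G/\Gamma_l$, on which $G$ acts by left translation. We write $y_l\in G/\Gamma_l$ for the coordinates of $y\in Y$, and $\tau_l$ for those of a map $\tau$ into $Y$. A Borel map $\tau:X\to Y$ is *equivariant* if $\tau(T_gx)=g\tau(x)$ for all $g$ and almost all $x$.

In [DV1] it is also assumed that $\#C_n>1$, that $\mu$ is nonatomic, that the $\Gamma_l$ decrease strictly, and that $G$ acts faithfully on $Y$. We need none of these assumptions.

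### Telescoping

A sequence $q$ of integers $0=q_0<q_1<\cdots$ defines the *telescoped* parameters $F_{q_k}$, $\nu_{q_k}$ and
$$\widetilde C_k=C_{q_{k-1}+1}\cdots C_{q_k},\qquad \widetilde\kappa_k=\kappa_{q_{k-1}+1}*\cdots*\kappa_{q_k}.$$
For every $j<k$, the block
$$b_k=f_{q_{k-1}}^{-1}f_{q_k}=c_{q_{k-1}+1}\cdots c_{q_k}$$
has law $\widetilde\kappa_k$ under the normalized restriction of $\mu$ to $X_{q_j}$.

For $y\in Y$, call the pair $(q,y)$ *compatible* if
$$\sum_{k\ge1}\widetilde\kappa_k\{c:\ cy_k\ne y_k\}<\infty.\tag{2}$$
If $y_k=g_k\Gamma_k$, then $cy_k\ne y_k$ means $c\notin g_k\Gamma_kg_k^{-1}$. So (2) is the compatibility condition of [DV1].

**Theorem (Danilenko–Vieprik).**

**(a)** *If $(q,y)$ is compatible, then the limit*
$$\pi_{q,y}(x)=\lim_{k\to\infty}f_{q_k}(x)\,y$$
*exists almost everywhere and defines an equivariant map $X\to Y$.*

**(b)** *Every equivariant map $\tau:X\to Y$ equals $\pi_{q,y}$ almost everywhere for some compatible pair $(q,y)$.*

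**(c)** *Let $(q,y)$ be compatible. Let $\rho$ be any finite measure equivalent to $\mu$, and put $\rho_m(A)=\rho([A]_{q_m})$ for $A\subset F_{q_m}$. Then $\pi_{q,y}$ is one-to-one mod $0$ if and only if the following holds. For every $n\ge1$ and $\varepsilon>0$ there are $l\ge1$ and $D\subset G/\Gamma_l$ such that, for all large $m$,*
$$\rho_m\Big((\widetilde C_{n+1}\cdots\widetilde C_m)\ \triangle\ \{f\in F_{q_m}:fy_l\in D\}\Big)<\varepsilon.\tag{3}$$

The map $\pi_{q,y}$ is the one denoted $\pi_{(\widetilde{\mathcal T},y)}\circ\iota_q$ in [DV1]. It is one-to-one mod $0$ exactly when it is an isomorphism onto $(Y,\mu\circ\pi_{q,y}^{-1})$.

If $\mu$ is finite, take $\rho=\mu$. Then $\rho_m=\nu_{q_m}$, and (3) is the criterion of [DV1, Theorem 4.4]. Infinite $\mu$ is discussed in §4.1. Taking all $\Gamma_l$ equal in (a) and (b) gives the finite factor criterion [DV1, Theorem C].

## 3. Proof

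Apart from elementary measure theory, we use two textbook facts.

**Lévy's theorem** [W, §14.2]. If $h$ is a bounded measurable function of a random sequence $(c_1,c_2,\dots)$, then $\mathbb E(h\mid c_1,\dots,c_n)\to h$ almost surely.

**Injectivity mod $0$.** Fix a countable family of Borel sets separating the points of $X$. A Borel map $\pi:X\to Y$ is injective on a conull Borel set if and only if each set in the family agrees mod $\mu$ with the $\pi$-preimage of a Borel set. For "if", discard countably many null sets. "Only if" holds because injective Borel maps between standard Borel spaces take Borel sets to Borel sets [K, §15.A].

### 3.1. Proof of (a)

Apply the Borel–Cantelli lemma on each $X_{q_j}$. By (2), almost everywhere $b_ky_k=y_k$ for all large $k$. For $l\le k$ this gives $b_ky_l=y_l$, that is, $f_{q_k}y_l=f_{q_{k-1}}y_l$. So each coordinate of $f_{q_k}y$ is eventually constant, and the limit exists. It is equivariant by (1). ∎

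### 3.2. Proof of (b)

Work on $X_0=C_1\times C_2\times\cdots$ with the product probability $\mathbb P=\mu|_{X_0}$. Here $f_n=c_1\cdots c_n$, and $f_n$ determines $c_1,\dots,c_n$. Put $\xi_n(x)=f_n(x)^{-1}\tau(x)\in Y$. By equivariance, almost surely
$$\xi_n(c_1,c_2,\dots)=\tau(e,\dots,e,c_{n+1},c_{n+2},\dots).$$
Hence **$\xi_n$ is independent of $f_n$.**

For fixed $a\in X_0$, the event $\{\tau_l=f_n\,\xi_n(a)_l\}$ depends only on $\xi_n$. Conditioning on $f_n=f_n(a)$ therefore does not change its probability:
$$\mathbb P\big(\tau_l=f_n\,\xi_n(a)_l\big)=\mathbb P\big(\tau_l=\tau_l(a)\ \big|\ f_n=f_n(a)\big).\tag{4}$$
Apply Lévy's theorem to the indicators of the countably many sets $\{\tau_l=w\}$, where $l\ge1$ and $w\in G/\Gamma_l$. It shows that, for almost every $a$, the right side of (4) tends to $1$ as $n\to\infty$ for every $l$. Fix one such $a$.

Let $y$ be a cluster point of the sequence $\xi_n(a)$ in the compact space $Y$. For each $l$ we have $\xi_n(a)_l=y_l$ for infinitely many $n$. So (4) gives
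$$\limsup_{n\to\infty}\ \mathbb P(\tau_l=f_ny_l)=1\qquad\text{for every }l.$$
We can therefore choose $0=q_0<q_1<\cdots$ so that the events
$$E_k=\{\tau_{k+1}\ne f_{q_k}y_{k+1}\}$$
satisfy $\mathbb P(E_k)\le2^{-k}$ for all $k\ge0$. (For $k=0$ this is automatic.)

Outside $E_{k-1}\cup E_k$ we have $f_{q_{k-1}}y_k=\tau_k=f_{q_k}y_k$, and hence $b_ky_k=y_k$. Thus the $k$-th term of (2) is at most $3\cdot2^{-k}$, and $(q,y)$ is compatible.

By Borel–Cantelli, almost every point of $X_0$ lies in only finitely many $E_k$. So $\tau=\pi_{q,y}$ almost everywhere on $X_0$. Both maps are equivariant and the translates of $X_0$ cover $X$, so they agree almost everywhere on $X$. ∎

### 3.3. Proof of (c)

Write $\pi=\pi_{q,y}$ and $B_n=[e]_{q_n}$. Let $\mathcal A$ be the $\sigma$-algebra of Borel sets that agree mod $\mu$ with $\pi$-preimages of Borel sets. It is $T$-invariant. The levels $T_fB_n$, with $n\ge1$ and $f\in F_{q_n}$, separate points. So $\pi$ is one-to-one mod $0$ if and only if $B_n\in\mathcal A$ for all $n\ge1$.

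The sets $\{\pi_l\in D\}$ form an algebra that generates $\mathcal A$ modulo null sets. Since $\rho$ is finite and equivalent to $\mu$,
$$B_n\in\mathcal A\iff\inf_{l,D}\ \rho\big(B_n\triangle\{\pi_l\in D\}\big)=0.\tag{5}$$

Fix $n,l,D$, and let $\Delta_m\subset F_{q_m}$ be the symmetric difference in (3). We have $B_n=[\widetilde C_{n+1}\cdots\widetilde C_m]_{q_m}$ for $m>n$. Also, almost every $x$ satisfies $x\in X_{q_m}$ and $f_{q_m}(x)y_l=\pi_l(x)$ for all large $m$. So the indicator of $[\Delta_m]_{q_m}$ converges almost everywhere to that of $B_n\triangle\{\pi_l\in D\}$. By bounded convergence,
$$\lim_{m\to\infty}\rho_m(\Delta_m)=\rho\big(B_n\triangle\{\pi_l\in D\}\big).$$
Together with (5), this proves (c) and completes the proof of the theorem. ∎

## 4. Two complements

### 4.1. Infinite measure

Theorem 4.4 of [DV1] states (3) with $\nu_{q_m}$ in place of $\rho_m$. Finiteness of $\mu$ is assumed in §2 of that paper, but is not repeated in the theorem. We show that for infinite $\mu$ the condition with $\nu_{q_m}$ is still sufficient, but is no longer necessary.

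For any $\mu$, one may take in (c) the measure
$$\rho=\sum_{j\ge0}2^{-j-1}\,\frac{\mu|_{X_{q_j}}}{\mu(X_{q_j})}.$$
Then (3) is an explicit condition on the telescoped parameters, because
$$\rho_m(A)=\sum_{j\ge0}2^{-j-1}\,\frac{\nu_{q_m}\big(A\cap F_{q_j}\widetilde C_{j+1}\cdots\widetilde C_m\big)}{\nu_{q_j}(F_{q_j})},$$
where the intersection is read as $A$ when $j\ge m$. Since $\mu(X_{q_j})\ge1$, we have $\rho_m\le\nu_{q_m}$. Hence the condition with $\nu_{q_m}$ always implies injectivity.

**Example.** Let $G=\mathbb Z$ and
$$F_n=\{0,\dots,3^n-1\},\qquad C_n=\{0,3^{n-1}\},\qquad\Gamma_l=3^l\mathbb Z.$$
Let $\kappa_n$ be uniform, and let $\nu_n$ give each point mass $2^{-n}$. Almost everywhere, both $f_n$ and $3^n-f_n$ tend to infinity, so the action is defined. The measure is infinite, since $\mu(X_n)=(3/2)^n$.

Take $y=0$ and $q_k=k+1$ for $k\ge1$. This pair is compatible, because $\widetilde C_k=\{0,3^k\}\subset\Gamma_k$ for $k\ge2$. The associated map satisfies $\pi_l(x)=f_l(x)+3^l\mathbb Z$ for $x\in X_l$. This coset determines $f_l(x)$, so $\pi$ is injective.

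Now take any $q,y,n,l,D$. For large $m$, the two sets in (3) have $\nu_{q_m}$-measures
$$2^{-q_n}\qquad\text{and}\qquad \#D\cdot3^{-l}(3/2)^{q_m}.$$
The measure of their symmetric difference is $2^{-q_n}$ if $D$ is empty, and tends to infinity otherwise. So the condition with $\nu_{q_m}$ fails for every telescoping, although $\pi$ is an isomorphism.

### 4.2. Compact isometric actions

**Proposition.** *Let $G$ act by isometries on a compact metric space $(Y,d)$. The equivariant maps $X\to Y$ are exactly the almost everywhere limits $\lim_kf_{q_k}y$, where $(q,y)$ satisfies*
$$\sum_{k\ge1}\ \sum_{c\in\widetilde C_k}\widetilde\kappa_k(c)\,d(cy,y)<\infty.\tag{6}$$

*Proof.* We have $d(f_{q_k}y,f_{q_{k-1}}y)=d(b_ky,y)$. Under (6), these distances are summable almost everywhere on each $X_{q_j}$. So the limit exists, and it is equivariant by (1).

Conversely, let $\tau$ be equivariant and define $\xi_n$ as in §3.2. Independence and the invariance of $d$ give the analogue of (4):
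$$\mathbb E\,d\big(\tau,f_n\xi_n(a)\big)=\mathbb E\,d\big(\xi_n,\xi_n(a)\big)=\mathbb E\big(d(\tau,\tau(a))\ \big|\ f_n=f_n(a)\big).$$
Apply Lévy's theorem to $d(\tau,w)$ for $w$ in a countable dense subset of $Y$. For almost every $a$, the upper limit of the right side is then at most $2d(\tau(a),w)$ for every such $w$, so it is $0$.

Fix such an $a$ and a cluster point $y$ of $\xi_n(a)$. Since
$$\mathbb E\,d(\tau,f_ny)\le\mathbb E\,d\big(\tau,f_n\xi_n(a)\big)+d(\xi_n(a),y),$$
we can choose $q$ with $\mathbb E\,d(\tau,f_{q_k}y)\le2^{-k}$ for all $k\ge1$. The triangle inequality gives (6). Moreover, $f_{q_k}y\to\tau$ almost everywhere on $X_0$, and hence on $X$ by equivariance. ∎

For example, let $G$ act on the unit circle through a character $\chi$. The proposition says that $\chi$ is an $L^\infty$-eigenvalue of $T$ if and only if $\sum_k\int|1-\chi|\,d\widetilde\kappa_k<\infty$ for some telescoping. For rank-one transformations, eigenvalue criteria in terms of the parameters go back to Choksi and Nadkarni [CN].
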